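\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\pr}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\var}{\mathrm{Var}}
\newcommand{\cov}{\mathrm{Cov}}
\newcommand{\core}{\mathrm{core}}
\newcommand{\ind}[1]{\mathbf 1\{#1\}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cF}{\mathcal F}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}[1]{\mathcal D^{(#1)}}
\newcommand{\cS}[1]{\mathcal S^{(#1)}}
\newcommand{\IC}{\mathcal{IC}}
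\newcommand{\BC}{\mathcal{BC}}
\newcommand{\sI}{\mathsf I}
\newcommand{\sB}{\mathsf B}
\newcommand{\fm}{\mathfrak m}
\newcommand{\dd}{\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\db}{\widetilde\nu^*_n}
\newcommand{\slb}{\widetilde\mu^*_n}
\newcommand{\convd}{\xrightarrow{\ \mathrm d\ }}
\newcommand{\convp}{\xrightarrow{\ \pr\ }}

\begin{document}
\title{Exact rates and limit laws for the difference\\ of blocks estimators: PoT framework}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the order and the limit law of the difference between the disjoint and the sliding blocks estimators of a cluster index, for all block sizes in the Peak-over-Threshold framework. Chen and Kulik expanded this difference for small blocks and asked whether their leading term always vanishes. It does. What remains is asymptotically a compensated compound Poisson variable, with jumps caused by \textit{split clusters} and by \textit{pairs of clusters}. We obtain Gaussian and Poisson limits, the transition between small and large blocks, the optimal anticlustering exponents, and the second order variance gain of sliding blocks.
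\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}
Let $X=\{X_j,j\in\Z\}$ be a stationary, regularly varying time series in $\R^d$. Choose thresholds $u_n$ and block sizes $r_n$, and put $w_n=\pr(|X_0|>u_n)$, $m_n=\lfloor n/r_n\rfloor$ and $X_{i,j}=(X_i,\dots,X_j)$. A cluster functional $H$ depends only on the stretch of a vector between its first and its last large entry. The associated cluster index $\nu^*(H)$, of which the extremal index is the main example, is estimated by the disjoint or the sliding blocks statistic,
\[
\db(H)=\frac1{nw_n}\sum_{j=1}^{m_n}H(u_n^{-1}X_{(j-1)r_n+1,jr_n}),\qquad
\slb(H)=\frac1{nr_nw_n}\sum_{i=1}^{n-r_n+1}H(u_n^{-1}X_{i,i+r_n-1}).
\]
We work in the Peak-over-Threshold (PoT) framework $r_nw_n\to0$ and study
\[
D_n=\db(H)-\slb(H).
\]

Central limit theorems for disjoint blocks are given in \cite{DR} and \cite[Chapter 10]{KS}. Drees and Neblung \cite{DN} proved that sliding blocks never have the larger limiting variance, and Cissokho and Kulik \cite{CiK} proved that the two limiting variances are equal for regularly varying series. For block maxima, by contrast, sliding blocks are strictly better \cite{RSF,BuS}.

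The closest result to ours is the main theorem of Chen and Kulik \cite[Theorem 4.1.1]{CK}. Let $H$ grow at most like the power $\gamma$ of the cluster length. They assume exponential mixing and an anticlustering condition $\cS{2\gamma+3}$, which forces $r_n^{2\gamma+4}w_n\to0$. They split the difference into an internal clusters statistic $\IC$, a boundary clusters statistic $\BC$ and a remainder, and they prove
\begin{equation}\label{eq:CK}
\frac{\IC}{nw_n}\convp\nu^*(\widetilde H_{\IC}),\qquad \frac{\BC}{nw_n}\convp\nu^*(\widetilde H_{\BC}),
\end{equation}
the second limit provided that $nw_n/r_n\to\infty$. This gives $D_n=O_P(1/r_n)$. They ask whether $r_nD_n\to0$ always holds in this setting, and they suggest that the exponent $2\gamma+3$ may be optimal. Large blocks are treated in \cite{CK} for one functional of one $1$-dependent process.

\paragraph{The goal of the paper.}
We determine the true order of $D_n$ and its limit law, with no restriction on $r_n$ beyond the PoT framework. Both are governed by
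\begin{equation}\label{eq:lambdapi}
\lambda_n=\frac{nw_n}{r_n},\qquad \pi_n=nr_nw_n^2 .
\end{equation}
Up to constants, $\lambda_n$ is the expected number of clusters split by a block boundary, and $\pi_n$ is the expected number of pairs of distinct clusters at distance less than $r_n$. Our main result, Theorem \ref{thm:all}, approximates $nw_nD_n$ by a compensated compound Poisson variable with jumps of size $O(1)$ at rate $\lambda_n$ and jumps of size $O(r_n^\gamma)$ at rate $\pi_n$. The two principal cases are
\begin{align*}
\sqrt{nr_nw_n}\;D_n&\convd N(0,\sigma^2)&&\text{if }r_n^{2\gamma+2}w_n\to0,\ \lambda_n\to\infty,\\
\sqrt{n/r_n^{2\gamma+1}}\;D_n&\convd N(0,\tau^2)&&\text{if }r_n^{2\gamma+2}w_n\to\infty,\ \pi_n\to\infty,
\end{align*}
where $\sigma^2$ and $\tau^2$ are explicit. (For $\tau^2$, the functional must have a limit on two distant clusters.) The first line holds under the hypotheses of \cite{CK} and gives a rate smaller than $1/r_n$ by the factor $\sqrt{\lambda_n}$.

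We also show that \eqref{eq:CK} and $r_nD_n\to0$ hold with the exponent $\gamma+1$ in place of $2\gamma+3$, and that the small blocks central limit theorem holds with the exponent $2\gamma+1$. Neither exponent can be lowered. Finally, we compute $\var(\db(H))-\var(\slb(H))$ to leading order.

\subsection{Probabilistic tools}
\paragraph{Internal and boundary clusters.}
The distinction between these two contributions is due to Chen and Kulik \cite{CK}, as are the small and large blocks dichotomy and the use of first and last jump decompositions in this problem; see also \cite{CK2}. We redefine the two contributions so that their means are exactly equal and the remainder vanishes with probability tending to one.

\paragraph{Weak dependence.}
We use a mixing coefficient restricted to events that contain an exceedance, in the spirit of Leadbetter's conditions \cite{Le}. A single summability condition on it replaces both anticlustering and mixing. Characteristic functions are handled by a telescoping argument of the kind used in the Lindeberg method for mixing sequences \cite[Chapter 4]{Rio}.

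\subsection{Structure of the paper}
Section \ref{sec:prel} lists the assumptions. Section \ref{sec:clusters} gives the exact decomposition and the two jump measures. The results are stated in Section \ref{sec:main}. Section \ref{sec:dep} reduces them to statements about one block, Section \ref{sec:one} proves these statements, and Section \ref{sec:final} concludes.

\subsection{What is missing?}
If the constant of the dominating type of jumps is zero, we obtain only an $o_P$ bound. This happens, for example, for small blocks under extremal independence. The law of the jumps caused by pairs is identified only for functionals as in Definition \ref{def:G}; for the others it is given in a pre-limit form. Random thresholds are not considered.

\section{Preliminaries}\label{sec:prel}
\subsection{Notation}
Throughout the paper,
\[
u_n\to\infty,\quad r_n\to\infty,\quad nw_n\to\infty,\quad r_nw_n\to0 .
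\]
In particular $m_n\to\infty$. We often write $u,r,w,m$ without the index. Intervals are intervals of integers. Time $t$ is an \textit{exceedance} if $E_t=\{|X_t|>u\}$ occurs, and $p(k)=\pr(E_0\cap E_k)$. The \textit{span} of an interval is the distance between its first and its last exceedance.

Constants $C$ do not depend on $n$ or on the truncation level $L$, while $C_L$ may depend on $L$. We write $a_{n,L}=o_L(s_n)$ if $\lim_{L\to\infty}\limsup_{n\to\infty}|a_{n,L}|/s_n=0$. For a measure $M$, put $M(f)=\int f\,\dd M$.

\subsection{Tail process}
The tail process $Y$ of \cite{BS} is the limit, in finite dimensional distributions, of $x^{-1}X$ given $|X_0|>x$, as $x\to\infty$. The variable $|Y_0|$ is Pareto and independent of $Y/|Y_0|$, so $\pr(|Y_j|=1)=0$ for all $j$. We use the time change formula \cite{BS,PS}: for measurable $F\ge0$ and $j\in\Z$,
\begin{equation}\label{eq:tcf}
\E[F((Y_{i+j})_{i\in\Z})\ind{|Y_j|>1}]=\E[F(Y)\ind{|Y_{-j}|>1}].
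\end{equation}

\subsection{Classes of functions}
For a vector or sequence $x$, let $x^*=\sup_j|x_j|$. Let $T_{\min}(x)$ and $T_{\max}(x)$ be the first and the last index $j$ with $|x_j|>1$. As in \cite{DR}, the \textit{core} of $x$ is the vector $(x_{T_{\min}},\dots,x_{T_{\max}})$. Its length is $\cL(x)$. Cores form an open subset of the disjoint union of the spaces $(\R^d)^k$, $k\ge1$.

\begin{definition}
Let $\gamma\ge0$. A measurable real functional $H$ belongs to $\cH(\gamma)$ if
\begin{itemize}
\item[(i)] $H(x)=0$ when $x^*\le1$, and $H(x)=H(\core(x))$ otherwise;
\item[(ii)] $|H(x)|\le C\cL(x)^\gamma$;
\item[(iii)] for all $a\le b$, $H$ is almost surely continuous at $Y_{a,b}$.
\end{itemize}
\end{definition}
This is the class of \cite{CK}. Item (iii) spells out the continuity at pieces of a cluster, which is also used there. The tail process carries no information on the value of $H$ at two distant clusters. The next definition supplies it.

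\begin{definition}\label{def:G}
A functional $H\in\cH(\gamma)$ has the \textit{two-cluster limit} $G$ if $G$ is a bounded measurable function of two cores and, for every $L$,
\[
\lim_{k\to\infty}\sup\big|k^{-\gamma}\{H(x)+H(y)-H(x,z,y)\}-G(x,y)\big|=0 .
\]
The supremum is over cores $x,y$ of length at most $L$ and over $z\in(\R^d)^k$ with $z^*\le1$. We also require $G$ to be almost surely continuous at $(\core(Y_{a,b}),\core(Y'_{a',b'}))$ for all $a,a'\le0\le b,b'$, where $Y'$ is an independent copy of $Y$.
\end{definition}
The extremal index functional $\ind{x^*>1}$ has $\gamma=0$ and $G=1$. The indicator of having exactly $k$ exceedances has $\gamma=0$ and $G(x,y)=H(x)+H(y)-H(x,y)$. For $H=\cL^\gamma$ with $\gamma>0$, we have $G=-1$.

\subsection{Anticlustering and dependence assumptions}
For $k\ge1$, define
\[
\eta(k)=\eta_n(k)=\sup|\pr(A\cap B)-\pr(A)\pr(B)|,
\]
where $A\in\sigma(X_j,j\le0)$ and $B\in\sigma(X_j,j\ge k)$ satisfy $A\subset E_0$ and $B\subset E_k$.

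\begin{definition}
Condition $\cD a$, $a\ge0$, holds if $\sum_{k\ge L}(k\wedge r_n)^a\,\eta_n(k)=o_L(w_n)$.
\end{definition}
We compare this with the assumptions of \cite{CK}. Say that $\cS a(k_n)$ holds if $\sum_{k=L}^{k_n}k^ap(k)=o_L(w_n)$. In \cite{CK} this is assumed with $k_n$ any fixed multiple of $r_n$, and for all multiples of the threshold. Their mixing assumption is that, for some $c>0$,
\begin{equation}\label{eq:mix}
\alpha_k=O(e^{-ck}),\qquad e^{-cr_n}=o(r_nw_n),
\end{equation}
where $\alpha_k$ are the strong mixing coefficients. Let $\varrho_k$ denote the maximal correlation coefficients.

\begin{lemma}\label{lem:suff}
Each of the following implies $\cD a$:
\begin{itemize}
\item[\rm(i)] $\sum_kk^a\varrho_k<\infty$; for instance, $X$ has a finite range of dependence;
\item[\rm(ii)] for some $k_n$, $\cS a(k_n)$ holds, $k_n^{a+1}w_n\to0$ and $\sum_{k>k_n}k^a\alpha_k=o(w_n)$;
\item[\rm(iii)] \eqref{eq:mix} and $\cS a(2r_n)$ hold. In this case, moreover, $r_n^{a+1}w_n\to0$.
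\end{itemize}
\end{lemma}
Conditions (i) and (ii) do not involve $r_n$, so they cover all block sizes at once.

\subsection{Cluster measure}
Assume $\cD a$. Since $p(k)\le w^2+\eta(k)$ and $p(k)/w\to\pr(|Y_k|>1)=\pr(|Y_{-k}|>1)$, Fatou's lemma gives
\begin{equation}\label{eq:Ymom}
\sum_{k\in\Z}|k|^a\,\pr(|Y_k|>1)<\infty .
\end{equation}
So $Y$ has finitely many exceedances, and $\E[T_{\max}(Y)^a]<\infty$. Put $\vartheta=\pr(T_{\min}(Y)=0)$. By \eqref{eq:tcf}, $\pr(T_{\min}(Y)=-j)\le\vartheta$ for all $j\ge0$, hence $\vartheta>0$. Let $Z=(Z_0,\dots,Z_{\cL(Z)-1})$ be the core of $Y$ given $T_{\min}(Y)=0$. The cluster index is $\nu^*(H)=\vartheta\E[H(Z)]$. Applying \eqref{eq:tcf} for each value of the core length and summing, we get
\begin{equation}\label{eq:last}
\pr(\core(Y)\in\cdot\,,\ T_{\max}(Y)=0)=\vartheta\,\pr(Z\in\cdot\,).
\end{equation}

\section{Internal and boundary clusters}\label{sec:clusters}
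\subsection{An exact decomposition}
Put $\Delta_n=nw_nD_n$, so that $r_nD_n=\Delta_n/\lambda_n$. Write $h(a,b]=H(u^{-1}X_{a+1,b})$, with $h(a,a]=0$. The effect of cutting the window $(a,b]$ at $c$ is
\[
\delta(a,c,b)=h(a,c]+h(c,b]-h(a,b].
\]
It is zero unless both $(a,c]$ and $(c,b]$ contain an exceedance. Define
\begin{gather*}
\sI_j=\frac1r\sum_{k=1}^r\delta\big((j-1)r,\,(j-1)r+k,\,jr\big),\qquad
\sB_j=\frac1r\sum_{k=1}^r\delta\big(jr-k,\,jr,\,jr-k+r\big),\\
\xi_j=\sB_j-\sI_j .
\end{gather*}
The internal term $\sI_j$ cuts one block at every position. The boundary term $\sB_j$ cuts every window at one boundary. Their $k$th summands are time shifts of each other, so $\E[\xi_j]=0$.

\begin{proposition}\label{prop:id}
We have $\Delta_n=\sum_{j=1}^m\xi_j+R_n$, where $\pr(R_n\ne0)\le3rw$ and $\E[R_n^2]\le9\max_{k\le r}\E[h(0,k]^2]$.
\end{proposition}
\begin{proof}
Let
\[
P_j=\frac1r\sum_{k=0}^{r-1}h(jr,jr+k],\quad Q_j=\frac1r\sum_{k=1}^{r}h(jr-k,jr],\quad W_j=\frac1r\sum_{k=1}^rh(jr-k,jr-k+r].
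\]
Then $\sB_j=Q_j+P_j-W_j$. Since a cut at either end of a window has no effect, we also have $\sI_j=P_{j-1}+Q_j-h((j-1)r,jr]$. Hence
\begin{equation}\label{eq:tele}
h((j-1)r,jr]-W_j=\xi_j+P_{j-1}-P_j .
\end{equation}
Summing over $j\le m$ gives the identity, with $R_n=P_0-P_m+r^{-1}\sum_{a=n-r+1}^{mr-1}h(a,a+r]$. This variable vanishes unless $(0,r]\cup((m-1)r,(m+1)r]$ contains an exceedance. The moment bound follows from Minkowski's inequality.
\end{proof}

Let $A_j$ be the event that $((j-1)r,jr]$ contains an exceedance. By \eqref{eq:tele}, the statistics of \cite{CK}, which decompose the sliding sum minus the disjoint sum, are
\begin{equation}\label{eq:ICBC}
\begin{aligned}
\IC&=r\sum_{j=2}^{m-1}\sI_j\,\ind{A_{j-1}^c\cap A_j\cap A_{j+1}^c},\\
\BC&=r\sum_{j=2}^{m-1}(\sI_j+\sI_{j+1}-\sB_j)\,\ind{A_{j-1}^c\cap A_j\cap A_{j+1}\cap A_{j+2}^c}.
\end{aligned}
\end{equation}

\subsection{Two types of jumps}
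\paragraph{Split clusters.}
Define a measure $\Lambda$ on $\R$ and two constants by
\begin{gather*}
\Lambda(f)=\vartheta\,\E\sum_{c=0}^{\cL(Z)-2}f\big(H(Z_{0,c})+H(Z_{c+1,\cL(Z)-1})-H(Z)\big),\\
\fm=\int x\,\Lambda(\dd x),\qquad \sigma^2=\int x^2\Lambda(\dd x).
\end{gather*}
By \eqref{eq:Ymom}, $\Lambda$ is finite and has a finite $q$th moment under $\cD{q\gamma+1}$.

The functional $-\widetilde H_{\BC}$ of \cite{CK} is the sum of the effects of all cuts of the core. Their $\widetilde H_{\IC}$ is the same sum, with the cuts grouped by the gaps between consecutive exceedances. Thus, in their notation,
\[
\nu^*(\widetilde H_{\IC})=\fm=-\nu^*(\widetilde H_{\BC}),\qquad \sigma^2=\nu^*(\widetilde H_{\BC,2}).
\]
In particular, the two limits in \eqref{eq:CK} always cancel.

\paragraph{Pairs of clusters.}
Suppose that $H$ has a two-cluster limit, and write $G=G(Z,Z')$ with $Z'$ an independent copy of $Z$. Define
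\begin{gather*}
\Pi(f)=\vartheta^2\,\E\int_0^1\Big\{y\,f\big((1-y)y^\gamma G\big)+(1-y)\,f\big(-y^{\gamma+1}G\big)\Big\}\dd y,\\
\tau^2=\int x^2\,\Pi(\dd x)=\frac{\vartheta^2\,\E[G^2]}{(2\gamma+2)(2\gamma+3)}.
\end{gather*}
Here $yr$ is the distance between the two clusters, and $y$ is also the chance that a block boundary separates them.

\section{Asymptotic expansions}\label{sec:main}
Throughout this section $H\in\cH(\gamma)$, and $\lambda_n,\pi_n$ are given by \eqref{eq:lambdapi}.

\subsection{Small blocks scenario}
Let $\mathrm{CP}(\lambda\Lambda)$ be a compound Poisson variable with L\'evy measure $\lambda\Lambda$.

\begin{theorem}\label{thm:first}
Assume $\cD{\gamma+1}$ and $\min\{\pi_n,r_n^{\gamma+2}w_n\}\to0$. Then
\[
r_nD_n\convd\begin{cases}
0&\text{if }\lambda_n\to\infty,\\
\lambda^{-1}\mathrm{CP}(\lambda\Lambda)-\fm&\text{if }\lambda_n\to\lambda\in(0,\infty),\\
-\fm&\text{if }\lambda_n\to0.
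\end{cases}
\]
If $r_n^{\gamma+2}w_n\to0$, then $\IC/(nw_n)\convp\fm$. If in addition $\lambda_n\to\infty$, then $\BC/(nw_n)\convp-\fm$.
\end{theorem}

\begin{theorem}\label{thm:small}
Assume $\cD{2\gamma+1}$, $\min\{\pi_n,r_n^{2\gamma+2}w_n\}\to0$ and $\lambda_n\to\infty$. Then
\[
\sqrt{nr_nw_n}\;D_n\convd N(0,\sigma^2).
\]
\end{theorem}

By Lemma \ref{lem:suff}(iii), under \eqref{eq:mix} the anticlustering and block size hypotheses of these theorems follow from $\cS{\gamma+1}(2r_n)$ and $\cS{2\gamma+1}(2r_n)$, respectively. Both theorems therefore apply in the setting of \cite[Theorem 4.1.1]{CK}.

\subsection{Arbitrary block sizes}
Put $\Psi_M(t)=\int(e^{\ii tx}-1-\ii tx)M(\dd x)$ and
\[
b_n^2=\lambda_n+r_n^{2\gamma}\pi_n .
\]

\begin{theorem}\label{thm:all}
Assume $\cD{2\gamma+1}$. There are measures $\Pi_n$ on $\R$, with uniformly bounded masses and supports, such that for every $t\in\R$,
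\begin{equation}\label{eq:cf}
\E\big[e^{\ii t\Delta_n/b_n}\big]-\exp\Big\{\lambda_n\Psi_\Lambda(t/b_n)+\pi_n\Psi_{\Pi_n}(tr_n^\gamma/b_n)\Big\}\to0 .
\end{equation}
With $\tau_n^2=\int x^2\,\Pi_n(\dd x)$, we also have
\begin{align}
\E[\Delta_n^2]&=\sigma^2\lambda_n+\tau_n^2r_n^{2\gamma}\pi_n+o(b_n^2),\label{eq:msq}\\
nw_n\big\{\var(\db(H))-\var(\slb(H))\big\}&=\frac{\sigma^2+o(1)}{r_n}+(\tau_n^2+o(1))\,r_n^{2\gamma+1}w_n .\label{eq:gain}
\end{align}
If $H$ has a two-cluster limit, we can take $\Pi_n=\Pi$ and $\tau_n=\tau$.
\end{theorem}

\begin{corollary}\label{cor:gauss}
Assume $\cD{2\gamma+1}$ and let $H$ have a two-cluster limit. If $\pi_n\to\infty$ and $r_n^{2\gamma+2}w_n\to c\in[0,\infty]$, then
\[
\frac{\Delta_n}{b_n}\convd N\Big(0,\frac{\sigma^2+c\tau^2}{1+c}\Big).
\]
For $c=\infty$, this reads $\sqrt{n/r_n^{2\gamma+1}}\,D_n\convd N(0,\tau^2)$.
\end{corollary}

These results cover the whole PoT range. Indeed, along a subsequence, either $\pi_n\to0$ or $\liminf\pi_n>0$. In the first case Theorems \ref{thm:first} and \ref{thm:small} give the limit. In the second case \eqref{eq:cf} gives it, in the form \eqref{eq:limit} below.

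\begin{example}[Extremal index]
Let $H(x)=\ind{x^*>1}$ and assume $\cD1$. Then $\Lambda$ is a point mass at $1$ of size $\fm=\sigma^2=\vartheta\E[\cL(Z)-1]$, and $\Pi(\dd x)=\vartheta^2(1-|x|)_+\dd x$. So $\Delta_n$ behaves like a centred Poisson variable plus an independent compound Poisson variable with triangular jumps. The variance gain \eqref{eq:gain} of sliding blocks is
\[
\frac{\vartheta\,\E[\cL(Z)-1]}{r_n}+\frac{\vartheta^2}6\,r_nw_n+o\big(r_n^{-1}+r_nw_n\big).
\]
\end{example}

\begin{remark}
For this functional, an MMA(1) process and large blocks, \cite[Theorem 4.3.1]{CK} attributes a term of order $r_nw_n$ in $D_n$ to the internal clusters and finds the boundary clusters negligible. In fact the two contributions have opposite means. If $r_n^2w_n\to\infty$ and $\pi_n\to\infty$, Corollary \ref{cor:gauss} gives the smaller order $\sqrt{r_n/n}=r_nw_n/\sqrt{\pi_n}$. The discrepancy comes from \cite[Lemma 5.3.10(ii)]{CK}: the integrals in its proof give the numerator $2^{\gamma+2}-2$, not $2^{\gamma+2}-1$.
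\end{remark}

\subsection{Optimality}
\begin{corollary}\label{cor:iff}
Assume $\cD{2\gamma+1}$. Let $H$ have a two-cluster limit, with $\fm\ne0$ and $\tau>0$.
\begin{itemize}
\item[\rm(i)] $r_nD_n\convp0$ if and only if $\lambda_n\to\infty$ and $\min\{\pi_n,r_n^{2\gamma+3}/n\}\to0$.
\item[\rm(ii)] Let $\lambda_n\to\infty$. Then $\sqrt{nr_nw_n}\,D_n\convd N(0,\sigma^2)$ if and only if $\min\{\pi_n,r_n^{2\gamma+2}w_n\}\to0$.
\end{itemize}
\end{corollary}

\begin{example}[The exponents cannot be lowered]
Let $X_j=\varepsilon_j\vee\varepsilon_{j+1}$ with i.i.d.\ Pareto $\varepsilon_j$, and let $H=(\cL-1)^\gamma\ind{\cL\ge2}$. Then $\vartheta=1/2$ and $\cL(Z)=2$, so $\fm=-1/2$, $\sigma^2=1/2$ and $G(Z,Z')^2=1$. Condition $\cD a$ holds for every $a$, and $\cS a(2r_n)$ is equivalent to $r_n^{a+1}w_n\to0$. In both cases below, \eqref{eq:mix} holds and $\lambda_n,\pi_n\to\infty$, so Corollary \ref{cor:gauss} applies.
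\begin{itemize}
\item Given $0\le a<\gamma+1$, take $0<\epsilon<\gamma+1-a$, $r_n=\lfloor n^{1/(2\gamma+3)}\rfloor$ and $w_n=r_n^{\epsilon-\gamma-2}$. Then $\cS a(2r_n)$ holds, but $r_nD_n\convd N(0,\tau^2)$ with $\tau>0$.
\item Take $r_n=\lfloor n^{1/(4\gamma+4)}\rfloor$ and $w_n=r_n^{-2\gamma-2}$. Then $\cS a(2r_n)$ holds for all $a<2\gamma+1$, but $\sqrt{nr_nw_n}\,D_n\convd N(0,\sigma^2+\tau^2)$.
\end{itemize}
\end{example}

\section{Proofs I -- Dependence between blocks}\label{sec:dep}
\subsection{Consequences of the dependence assumptions}
The definition of $\eta$ gives
\begin{equation}\label{eq:basic}
p(k)\le w^2+\eta(k),\qquad \eta(k)\le\min\{w,\ w\varrho_k,\ \alpha_k,\ p(k)+w^2\}.
\end{equation}

\begin{proof}[Proof of Lemma \ref{lem:suff}]
Parts (i) and (ii) follow from \eqref{eq:basic}. For (iii), put $k_n'=\lceil3c^{-1}\log(1/w)\rceil$ and $k_n=k_n'\wedge2r$. Then $\cS a(k_n)$ holds, $k_n^{a+1}w\to0$, and $\sum_{k>k_n}k^a\alpha_k\le Ck_n^ae^{-ck_n}$. The last bound is $O(k_n^aw^3)$ if $k_n=k_n'$. It is $o(r^{a+1}e^{-cr}w)$ if $k_n=2r$. In both cases it is $o(w)$, so (ii) applies.

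It remains to show $r^{a+1}w\to0$. This is clear along those $n$ for which $r\le k_n'$. For the others, $p(k)\ge w^2-Cw^3$ when $r\le k\le2r$. Hence $r^{a+1}w^2\le2\sum_{k=r}^{2r}k^ap(k)=o(w)$.
\end{proof}

Now assume $\cD a$. By \eqref{eq:basic} and $rw\to0$,
\begin{equation}\label{eq:S0}
\sum_{k\ge1}(k\wedge r)^a\eta(k)=O(w),\qquad \sum_{L\le k\le4r}p(k)=o_L(w).
\end{equation}
For each $\epsilon\in(0,1)$, we have $r^a\sum_{k\ge\epsilon r}\eta(k)\le\epsilon^{-a}\sum_{k\ge\epsilon r}(k\wedge r)^a\eta(k)=o(w)$. A diagonal argument gives integers $\ell=\ell_n$ such that
\begin{equation}\label{eq:ell}
\ell\to\infty,\qquad\ell=o(r),\qquad r^a\bar\eta=o(w),\quad\text{where }\bar\eta=\sum_{k\ge\ell}\eta(k).
\end{equation}
We fix such a sequence, with $a$ the exponent of the result being proved. When $L$ is fixed, $n$ is always taken so large that $2L\le\ell\le r/4$.

\subsection{A covariance inequality}
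Let $x^{\le t}$ and $x^{\ge t}$ be the sequences obtained from $x$ by setting to zero the entries after $t$ and before $t$, respectively. Call a bounded measurable function $f$ of $x_{a+1,b}$ \textit{anchored on} $(a,b]$ if
\[
|x_t|\le1\quad\Longrightarrow\quad f(x^{\le t})=f(x^{\le t-1})\ \text{ and }\ f(x^{\ge t})=f(x^{\ge t+1}).
\]
Any bounded measurable function of the exceedance times in $(a,b]$ and of the cores of subwindows of $(a,b]$ is anchored. Indeed, when $|x_t|\le1$, the sequences $x^{\le t}$ and $x^{\le t-1}$ have the same exceedance times and agree up to the last of them. The other equality is symmetric.

\begin{lemma}\label{lem:cov}
Let the complex functions $f$ and $g$ be anchored on $(a,b]$ and $(a',b']$, where $b\le a'$. Suppose that $|f(x^{\le s})-f(x^{\le s-1})|\le M_s$ and $|g(x^{\ge t})-g(x^{\ge t+1})|\le M_t'$ for all $x$. Then $U=f(X/u)$ and $V=g(X/u)$ satisfy
\[
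|\E[UV]-\E[U]\E[V]|\le16\sum_{s\in(a,b]}\sum_{t\in(a',b']}M_sM_t'\,\eta(t-s).
\]
\end{lemma}
\begin{proof}
Write $U=f(0)+\sum_sU_s$ with $U_s=f(X^{\le s}/u)-f(X^{\le s-1}/u)$. The variable $U_s$ is measurable with respect to $\sigma(X_j,j\le s)$ and vanishes outside $E_s$. Likewise $V=g(0)+\sum_tV_t$, where $V_t$ is measurable with respect to $\sigma(X_j,j\ge t)$ and vanishes outside $E_t$.

If $U_s,V_t\ge0$, then
\[
\cov(U_s,V_t)=\int_0^{M_s}\!\!\int_0^{M'_t}\cov(\ind{U_s>x},\ind{V_t>y})\,\dd y\,\dd x,
\]
and the integrand is at most $\eta(t-s)$ in absolute value. In general, split each variable into four non-negative parts.
\end{proof}

\subsection{Sums over blocks}
\begin{lemma}\label{lem:blocks}
Let $f$ be real and anchored on $(0,2r]$, with $|f|\le M$. Put $\zeta_j=f(u^{-1}X_{(j-1)r+1,(j+1)r})$, $S_k=\sum_{j=1}^k\zeta_j$ and $\chi(\zeta)=\E[|\zeta_1|(|\zeta_2|+|\zeta_3|)]$.
\begin{itemize}
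\item[\rm(i)] $\var(S_m)\le5m\E[\zeta_1^2]+CmM^2r\bar\eta$.
\item[\rm(ii)] If $\E[\zeta_1]=0$, then $|\E[S_m^2]-m\E[\zeta_1^2]|\le2m\chi(\zeta)+CmM^2r\bar\eta$.
\item[\rm(iii)] For $\theta\in\R$ and $z=\E[e^{\ii\theta\zeta_1}]-1$,
\[
|\E[e^{\ii\theta S_m}]-e^{mz}|\le m\big\{\theta^2\chi(\zeta)+C\theta^2M^2r\bar\eta+3|\theta z|\,\E|\zeta_1|\big\}.
\]
\end{itemize}
\end{lemma}
\begin{proof}
For $j\ge4$, the windows of $\zeta_1$ and $\zeta_j$ are separated by at least $r$ points. Every time point lies in two windows. Lemma \ref{lem:cov} therefore gives $\sum_{j\ge4}|\cov(\zeta_1,\zeta_j)|\le CM^2r\bar\eta$, and (i) and (ii) follow.

For (iii), let $\varphi_j=\E[e^{\ii\theta S_j}]$, with $S_j=0$ for $j\le0$. We have
\[
\varphi_j-\varphi_{j-1}=\E[e^{\ii\theta S_{j-1}}(e^{\ii\theta\zeta_j}-1)].
\]
Replacing $S_{j-1}$ by $S_{j-3}$ changes this by at most $\theta^2\chi(\zeta)$. Next apply Lemma \ref{lem:cov} to $e^{\ii\theta S_{j-3}}$ and $e^{\ii\theta\zeta_j}-1$. Changing one coordinate changes each of these variables by at most $4M|\theta|$. So the expectation of their product is within $C\theta^2M^2r\bar\eta$ of $\varphi_{j-3}z$. Finally, $|\varphi_{j-3}-\varphi_{j-1}|\le2|\theta|\E|\zeta_1|$. Altogether,
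\[
|\varphi_j-(1+z)\varphi_{j-1}|\le\theta^2\chi(\zeta)+C\theta^2M^2r\bar\eta+2|\theta z|\,\E|\zeta_1| .
\]
As $|1+z|\le1$, the difference $|\varphi_m-(1+z)^m|$ is at most $m$ times this bound. Since $\Re z\le0$, we also have $|(1+z)^m-e^{mz}|\le m|z|^2\le m|\theta z|\E|\zeta_1|$.
\end{proof}

\section{Proofs II -- The contribution of one block}\label{sec:one}
\subsection{Moments}
For $K\subset[1,r)$, let $\delta^K(a,c,b)$ equal $\delta(a,c,b)$ if the span of $(a,b]$ lies in $K$, and zero otherwise. Define $\sI^K_j,\sB^K_j,\xi_j^K$ with $\delta^K$ in place of $\delta$. These variables are anchored on $((j-1)r,(j+1)r]$ and bounded by $Cr^\gamma$. As before, $\E[\sI_j^K]=\E[\sB_j^K]$.

A window of span $k$ has $|\delta|\le Ck^\gamma$, and at most $k$ of its cuts have a non-zero effect. A given cut is straddled by $k$ pairs of points at distance $k$, and a block contains at most $r$ such pairs. Hence, for $q\in\{1,2\}$ and $b-a=r$,
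\begin{equation}\label{eq:mom}
\begin{aligned}
\E|\delta^K(a,c,b)|^q+\E|\sB_1^K|^q&\le C\sum_{k\in K}k^{q\gamma+1}p(k),\\
\E|\sI_1^K|^q&\le C\sum_{k\in K}(k/r)^{q-1}k^{q\gamma+1}p(k).
\end{aligned}
\end{equation}

Let $\cF_1$ be the class of $C^1$ functions $f:\R\to\mathbb C$ with $f(0)=0$ and $|f'|\le1$. Let $\cF_2$ be the class of $C^2$ functions with $f(0)=f'(0)=0$ and $|f''|\le1$. Both classes are uniformly bounded and equicontinuous on compact sets, and $|f(x)|\le|x|^q$ for $f\in\cF_q$. For $f\in\cF_2$,
\begin{equation}\label{eq:F2}
|f(x+y)-f(x)-f(y)|\le|xy|,\qquad|f(x+y)-f(x)|\le|xy|+y^2 .
\end{equation}

\subsection{Split clusters}
Put $\kappa_j^L=\delta(jr-L,jr,jr+L)$. Then $|\kappa^L_j|\le C_L$ and $\pr(\kappa_j^L\ne0)\le Lw$.

\begin{lemma}\label{lem:kappa}
Let $q\in\{1,2\}$ and assume $\cD{q\gamma+1}$. Then $\chi(\kappa^L)=o(w)$ for each $L$, and
\[
\sup_{f\in\cF_q}|\E[f(\kappa_1^L)]-w\Lambda(f)|=o_L(w).
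\]
\end{lemma}
\begin{proof}
If $\kappa_1^L\kappa_j^L\ne0$ with $j\in\{2,3\}$, there are exceedances within $L$ of both $r$ and $jr$. By \eqref{eq:S0}, this has probability at most $2L\sum_{r/2\le k\le4r}p(k)=o(w)$.

For the second claim, decompose according to the first exceedance $r-c$ in $(r-L,r+L]$ and shift it to $0$. Let $\delta^Y$ be defined as $\delta$, with $Y$ in place of $X/u$. By the definition of $Y$ and the continuity of $H$,
\[
w^{-1}\E[f(\kappa_1^L)]\to\Lambda_L(f):=\sum_{c=0}^{L-1}\E\big[f(\delta^Y(-1,c,c+L))\ind{Y^*_{c-L+1,-1}\le1}\big].
\]
The convergence is uniform over $\cF_q$, because $\kappa_1^L$ is bounded. On the other hand,
\[
\Lambda(f)=\sum_{c\ge0}\E\big[f(\delta^Y(-1,c,\infty))\ind{T_{\min}(Y)=0}\big].
\]
The $c$th integrands of the two sums coincide once $c<L$ and all exceedances of $Y$ lie in $(c-L,c+L]$. Both are bounded by $CT^{q\gamma}\ind{c<T}$, where $T=T_{\max}(Y)$. Since $\E[T^{q\gamma+1}]<\infty$, dominated convergence gives $\sup_{f\in\cF_q}|\Lambda_L(f)-\Lambda(f)|\to0$.
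\end{proof}

\begin{lemma}\label{lem:near}
Let $q\in\{1,2\}$ and assume $\cD{q\gamma+1}$. Let $s_n\ge w_n$. Suppose that $K=K_n\subset[1,r)$ contains $[1,L_n]$ for some $L_n\to\infty$, and that
\begin{equation}\label{eq:K}
\sum_{k\in K,\,k>L}k^{q\gamma+1}p(k)=o_L(s_n).
\end{equation}
Then $\E|\sB_1^K-\kappa_1^L|^q=o_L(s_n)$. If $q=2$, then also
\[
\E[(\xi_1^K-\kappa_1^L)^2]=o_L(s_n),\qquad\chi(\xi^K)=o(s_n),\qquad\sup_{f\in\cF_2}|\E[f(\xi_1^K)]-w\Lambda(f)|=o(s_n).
\]
\end{lemma}
\begin{proof}
Let $L\le i\le r-L$. The window $(r-i,2r-i]$ contains $(r-L,r+L]$. Both $\delta^K(r-i,r,2r-i)$ and $\kappa_1^L$ vanish unless the first and last exceedances $s,t$ of this window satisfy $s\le r<t$. For large $n$, there are then three cases.
\begin{itemize}
\item If $t-s\le L$, then $s,t\in(r-L,r+L]$ and the two variables are equal.
\item If $t-s>L$ and $t-s\in K$, they differ by at most $C(t-s)^\gamma$.
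\item If $t-s\notin K$, then $t-s>L_n$ and the difference is $|\kappa_1^L|\le C_L$. It is non-zero only if some exceedance in $(r-L,r+L]$ has another one at a distance in $(L_n/2,r]$.
\end{itemize}
Hence, uniformly in these $i$,
\[
\E|\delta^K(r-i,r,2r-i)-\kappa_1^L|^q\le C\sum_{k\in K,\,k>L}k^{q\gamma+1}p(k)+C_L\sum_{L_n/2<k\le r}p(k)=o_L(s_n).
\]
For the at most $2L$ remaining values of $i$, the left side is $O(s_n)$ for fixed $L$, by \eqref{eq:mom} and \eqref{eq:K}. Averaging over $i\le r$ and using Jensen's inequality proves the first claim.

Let $q=2$. Splitting the second sum in \eqref{eq:mom} at $L$ gives $\E[(\sI_1^K)^2]\le C_Lw/r+o_L(s_n)$. Thus $\E[(\sI_1^K)^2]=o(s_n)$, and the claim on $\xi_1^K-\kappa_1^L$ follows. The last two claims follow from this, Lemma \ref{lem:kappa}, \eqref{eq:F2} and the Cauchy--Schwarz inequality, on letting $n\to\infty$ and then $L\to\infty$.
\end{proof}

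\subsection{Pairs of clusters}
In this subsection we assume $\cD{2\gamma+1}$ and put
\[
v_n=w+r^{2\gamma+2}w^2,\qquad N=[1,2\ell],\qquad F=(2\ell,r).
\]
Then $mv_n\sim b_n^2$ and $\xi_j=\xi_j^N+\xi_j^F$. By \eqref{eq:mom}, \eqref{eq:basic} and \eqref{eq:S0}, the variables $\xi_1,\xi_1^N,\xi_1^F$ have second moments $O(v_n)$. Since $\ell=o(r)$, Lemma \ref{lem:near} applies with $q=2$, $K=N$ and $s_n=v_n$.

Let $\cB_L$ be the event that $(0,4r]$ contains at least one of the following configurations:
\begin{itemize}
\item[(a)] three exceedances $s<s'<s''$ such that one of the gaps $s'-s$, $s''-s'$ is at least $L$ and the other is at least $\ell$;
\item[(b)] an exceedance within $\ell$ of a multiple of $r$, and another exceedance at distance at least $\ell$ from the first.
\end{itemize}

\begin{lemma}\label{lem:bad}
We have $r^{2\gamma}\pr(\cB_L)=o_L(v_n)$.
\end{lemma}
\begin{proof}
Configuration (b) has probability at most $C\ell\sum_{\ell\le k\le4r}p(k)\le C\ell(rw^2+\bar\eta)$.

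For (a), suppose that $s'-s\ge L$ and $s''-s'\ge\ell$; the other case is symmetric. Let $T_{s'}$ be the event that $s'$ is an exceedance and $(0,s'-L]$ contains another one. By \eqref{eq:S0}, $\pr(T_{s'})=o_L(w)$ uniformly in $s'\le4r$. By the definition of $\eta$,
\[
\pr(T_{s'}\cap E_{s''})\le w\,\pr(T_{s'})+\eta(s''-s').
\]
Summing over $s'$ and $s''$ gives the bound $o_L(r^2w^2)+4r\bar\eta$. Now use \eqref{eq:ell} with $a=2\gamma+1$.
\end{proof}

\begin{lemma}\label{lem:sep}
We have $\chi(\xi)=o(v_n)$ and $\sup_{f\in\cF_2}|\E[f(\xi_1)]-w\Lambda(f)-\E[f(\xi_1^F)]|=o(v_n)$.
\end{lemma}
\begin{proof}
Let $i,j\in\{1,2,3\}$. If $\xi_j^F\ne0$, there are exceedances $s_j\in((j-1)r,jr]$ and $t_j\in(s_j+2\ell,(j+1)r]$.

If also $\kappa_i^L\ne0$, there is an exceedance within $L$ of $ir$. One of $s_j,t_j$ is at distance at least $\ell$ from it, so (b) occurs. By Lemma \ref{lem:bad}, $\E|\kappa_i^L\xi_j^F|=o_L(v_n)$. Lemma \ref{lem:near} and the Cauchy--Schwarz inequality then give $\E|\xi_i^N\xi_j^F|=o(v_n)$.

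If $\xi_1^F\xi_j^F\ne0$ with $j\ge2$, then $s_1\le r<s_j<t_j$. If $s_j-s_1\ge L$, then (a) occurs. Otherwise $s_1$ is within $L$ of $r$, and (b) occurs. Hence $\E|\xi_1^F\xi_j^F|=o(v_n)$.

Together with $\chi(\xi^N)=o(v_n)$, these bounds give the first claim. The second follows from \eqref{eq:F2}, the bound $\E|\xi_1^N\xi_1^F|=o(v_n)$ and Lemma \ref{lem:near}.
\end{proof}

\begin{lemma}\label{lem:far}
There are measures $\Pi_n$ with uniformly bounded masses and supports such that
\begin{equation}\label{eq:far}
\sup_{f\in\cF_2}\Big|\E[f(\xi_1^F)]-r^2w^2\int f(r^\gamma x)\,\Pi_n(\dd x)\Big|=o(v_n).
\end{equation}
If $H$ has a two-cluster limit, \eqref{eq:far} holds with $\Pi_n=\Pi$.
\end{lemma}
\begin{proof}
Let $\Omega$ be the event that the span of $(0,2r]$ exceeds $2\ell$. Then $\xi_1^F=0$ outside $\Omega$, and $\pr(\Omega)\le4r^2w^2+2r\bar\eta$. If $\bar\eta\le rw^2$, let $\Pi_n$ be the law of $r^{-\gamma}\xi_1^F$ restricted to $\Omega$ and divided by $r^2w^2$. Its mass is at most $6$, and the left side of \eqref{eq:far} is zero. Otherwise let $\Pi_n=0$. In that case $\E[(\xi_1^F)^2]\le Cr^{2\gamma+1}\bar\eta=o(w)$. This proves the first claim.

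Now let $H$ have the two-cluster limit $G$. By passing to subsequences, we may assume that $r^{2\gamma+2}w$ either tends to zero or is bounded away from zero. In the first case both terms in \eqref{eq:far} are $o(w)$. So consider the second case. Then $v_n=O(r^{2\gamma+2}w^2)$, and therefore
\begin{equation}\label{eq:large}
\bar\eta=o(rw^2),\qquad\pr(\Omega)=O(r^2w^2),\qquad\pr(\cB_L)=o_L(r^2w^2).
\end{equation}
Since $r^{-2\gamma}f(r^\gamma\,\cdot)\in\cF_2$, it suffices to prove
\begin{equation}\label{eq:goal}
\sup_{f\in\cF_2}\big|(rw)^{-2}\E[f(r^{-\gamma}\xi_1^F)]-\Pi(f)\big|\to0 .
\end{equation}

\textit{Step 1: the value of $\xi_1^F$.} On $\Omega$, let $s,t$ be the first and the last exceedance in $(0,2r]$. Put $U=\core(X_{s,s+L-1}/u)$ and $V=\core(X_{t-L+1,t}/u)$.

Work on $\Omega\setminus\cB_L$. As (a) fails, all exceedances in $(0,2r]$ lie in the two groups $[s,s+L)$ and $(t-L,t]$. As (b) fails, each group lies inside one block. By Definition \ref{def:G}, a window that contains both groups and is cut between them has
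\[
\delta^F=(t-s)^\gamma\{G(U,V)+o(1)\}.
\]
Here $o(1)$ is bounded by a deterministic null sequence, for fixed $L$. Any other non-zero summand of $\sI_1^F$ or $\sB_1^F$ has its cut or an endpoint inside a group. There are $O(L)$ such summands, and they contribute $o(r^\gamma)$. We count the main summands.
\begin{itemize}
\item If $t\le r$, then $\sB_1^F=0$, and $t-s+O(L)$ cuts in $\sI_1^F$ fall between the groups.
\item If $s\le r<t$, then $\sI_1^F=0$, and $(r-t+s)_+$ windows in $\sB_1^F$ contain both groups.
\item If $s>r$, both terms vanish.
\end{itemize}
Hence $r^{-\gamma}\xi_1^F=\Phi(s/r,t/r)G(U,V)+o(1)$ on $\Omega\setminus\cB_L$, where, for $x\le y$,
\[
\Phi(x,y)=(y-x)^\gamma\big\{(1-y+x)_+\ind{x\le1<y}-(y-x)\ind{y\le1}\big\}.
\]
By \eqref{eq:large}, uniformly over $f\in\cF_2$,
\begin{equation}\label{eq:step1}
\E[f(r^{-\gamma}\xi_1^F)]=\E\big[f\big(\Phi(s/r,t/r)G(U,V)\big)\ind{\Omega}\big]+o_L(r^2w^2).
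\end{equation}

\textit{Step 2: the two groups decouple.} Let $M_n$ be the law of $(s/r,t/r,U,V)$ restricted to $\Omega$ and divided by $r^2w^2$. We claim that, for fixed $L$, $M_n$ converges weakly to
\[
\ind{0<x<y<2}\,\dd x\,\dd y\otimes\nu_L^-\otimes\nu_L^+,
\]
where
\begin{align*}
\nu_L^-&=\pr(\core(Y_{0,L-1})\in\cdot\,,\ T_{\min}(Y)=0),\\
\nu_L^+&=\pr(\core(Y_{1-L,0})\in\cdot\,,\ T_{\max}(Y)=0).
\end{align*}
It is enough to test on products $\phi(x,y)g(U)g'(V)$ of continuous functions bounded by one. For $i,j\in(0,2r]$ with $j-i>2\ell$, put
\begin{align*}
\alpha^-_i&=g(\core(X_{i,i+L-1}/u))\,\ind{i\text{ is the first exceedance in }(0,2r]},\\
\alpha^+_j&=g'(\core(X_{j-L+1,j}/u))\,\ind{j\text{ is the last exceedance in }(0,2r]}.
\end{align*}
The integral of the test function is $(rw)^{-2}\sum_{j-i>2\ell}\phi(i/r,j/r)\E[\alpha^-_i\alpha^+_j]$.

The variables $\alpha_i^-$ and $\alpha_j^+$ are anchored on $(0,i+L)$ and $(j-L,2r]$. In Lemma \ref{lem:cov}, their increments are bounded by $2$ and vanish outside $[i,i+L)$ and $(j-L,j]$, respectively. Therefore
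\[
\sum_{j-i>2\ell}|\cov(\alpha^-_i,\alpha^+_j)|\le CL^2r\bar\eta=o(r^2w^2).
\]
Moreover $|\E[\alpha_i^-]|\le w$, and $\E[\alpha_i^-]/w\to\nu_L^-(g)$ uniformly in $i\ge\ell$. To see the latter, use convergence to the tail process on $[i-L',i+L)$, bound the chance of an earlier exceedance by \eqref{eq:S0}, and let $L'\to\infty$. In the same way, $|\E[\alpha_j^+]|\le w$ and $\E[\alpha_j^+]/w\to\nu_L^+(g')$ uniformly in $j\le2r-\ell$. The claim follows by convergence of Riemann sums.

\textit{Step 3: conclusion.} The function $\Phi G$ is bounded, and it is continuous almost everywhere for the limit measure. So the images of $M_n$ under $\Phi G$ converge weakly, and their integrals converge uniformly over $\cF_2$. By \eqref{eq:last}, both $\nu_L^-$ and $\nu_L^+$ tend in total variation to $\vartheta\pr(Z\in\cdot\,)$ as $L\to\infty$. With \eqref{eq:step1}, this shows that $(rw)^{-2}\E[f(r^{-\gamma}\xi_1^F)]$ converges, uniformly over $\cF_2$, to
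\[
\vartheta^2\,\E\iint_{0<x<y<2}f\big(\Phi(x,y)G(Z,Z')\big)\,\dd x\,\dd y .
\]
For a fixed value $e\in(0,1)$ of $y-x$, the sets $\{x\le1<y\}$ and $\{y\le1\}$ have lengths $e$ and $1-e$. For $y-x\ge1$, we have $\Phi=0$. So the last display equals $\Pi(f)$, which proves \eqref{eq:goal}.
\end{proof}

\section{Proofs III -- The main results}\label{sec:final}
\subsection{Arbitrary block sizes}
\begin{proof}[Proof of Theorem \ref{thm:all}]
Decomposing by the first and the last exceedance and using \eqref{eq:S0}, we get
\begin{equation}\label{eq:edge}
\max_{k\le r}\E[h(0,k]^2]\le Crw+Cr\sum_{k<r}k^{2\gamma}p(k)\le C(rw+r^{2\gamma+2}w^2)=o(b_n^2).
\end{equation}
The last step holds because $rw=\pi_n/(nw)$ and $r^{2\gamma+2}w^2=(r/n)r^{2\gamma}\pi_n$. By Proposition \ref{prop:id}, $\E[R_n^2]=o(b_n^2)$. So in \eqref{eq:cf} and \eqref{eq:msq} we may replace $\Delta_n$ by $\sum_{j\le m}\xi_j$.

We apply Lemma \ref{lem:blocks} with $\zeta=\xi$ and $M=Cr^\gamma$. By \eqref{eq:ell}, $M^2r\bar\eta=o(w)$, and by Lemma \ref{lem:sep}, $\chi(\xi)=o(v_n)$. Lemmas \ref{lem:sep} and \ref{lem:far} give, uniformly over $f\in\cF_2$,
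\begin{equation}\label{eq:local}
m\,\E[f(\xi_1)]=\lambda_n\Lambda(f)+\pi_n\int f(r^\gamma x)\,\Pi_n(\dd x)+o(b_n^2).
\end{equation}
Part (ii) of Lemma \ref{lem:blocks} and the choice $f(x)=x^2/2$ prove \eqref{eq:msq}.

For \eqref{eq:cf}, let $t\ne0$, $\theta=t/b_n$ and $f(x)=\theta^{-2}(e^{\ii\theta x}-1-\ii\theta x)\in\cF_2$. Since $\E[\xi_1]=0$, we have $z=\theta^2\E[f(\xi_1)]=O(1/m)$. Also $|\theta|\E|\xi_1|=O(m^{-1/2})$. Hence the bound in Lemma \ref{lem:blocks}(iii) tends to zero. By \eqref{eq:local}, $mz$ differs from the exponent in \eqref{eq:cf} by $o(1)$.

It remains to prove \eqref{eq:gain}. Let $T=nw\,\slb(H)$, so that $nw\,\db(H)=T+\Delta_n$. We have
\[
\var(T+\Delta_n)-\var(T)=\var(\Delta_n)+2\cov(\Delta_n,T),
\]
and $(\E\Delta_n)^2=(\E R_n)^2=o(b_n^2)$. Also $b_n^2/(nw)=r^{-1}+r^{2\gamma+1}w$. In view of \eqref{eq:msq}, it is enough to show that $\cov(\Delta_n,T)=o(b_n^2)$.

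Let $c(k)=\cov(h(0,r],h(k,k+r])$. Let $J_k$ be the interval of those $a$ for which both $a$ and $a+k$ lie in $[0,n-r]$. Then
\[
\cov(\Delta_n,T)=\frac1r\sum_{k\in\Z}c(k)\Big\{\#(J_k\cap r\Z)-\frac{\#J_k}r\Big\},
\]
and the term in braces is at most one in absolute value. Use the Cauchy--Schwarz inequality for $|k|<2r$ and Lemma \ref{lem:cov} for $|k|\ge2r$. This gives
\[
|\cov(\Delta_n,T)|\le4\E[h(0,r]^2]+Cr^{2\gamma+1}\bar\eta,
\]
which is $o(b_n^2)$ by \eqref{eq:edge} and \eqref{eq:ell}.
\end{proof}

\subsection{Small blocks scenario}
Take $q=1$ for Theorem \ref{thm:first} and $q=2$ for Theorem \ref{thm:small}. By passing to subsequences, we may assume that $r^{q\gamma+2}w\to0$ or that $\pi_n\to0$. In the first case put $K=[1,r)$. In the second case put
\[
K=\{k\in[1,r):\ k\le\log(1/w)\ \text{ or }\ \eta(k)>w^2\}.
\]
By \eqref{eq:basic} and $\cD{q\gamma+1}$, the hypotheses of Lemma \ref{lem:near} hold with $s_n=w$ in both cases. In the second case $p(k)\le2w^2$ for $k\in[1,r)\setminus K$. So the probability that $(0,(m+1)r]$ contains two exceedances at such a distance is $O(\pi_n)$. Thus, in both cases, with probability tending to one,
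\begin{equation}\label{eq:red}
\Delta_n=\sum_{j=1}^m\xi_j^K=\sum_{j=1}^m\sB_j^K-\sum_{j=1}^m\sI_j^K .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:small}]
Apply Lemma \ref{lem:blocks}(iii) with $\zeta=\xi^K$, $M=Cr^\gamma$ and $\theta=t/\sqrt{\lambda_n}$. By Lemma \ref{lem:near}, $\chi(\xi^K)=o(w)$ and $\E[(\xi_1^K)^2]=O(w)$. So the error bound tends to zero, as in the previous proof. By the same lemma,
\[
mz=\lambda_n\Psi_\Lambda(t/\sqrt{\lambda_n})+o(1)\to-t^2\sigma^2/2 .
\]
Now use \eqref{eq:red} and $\Delta_n/\sqrt{\lambda_n}=\sqrt{nrw}\,D_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:first}]
By Lemmas \ref{lem:kappa} and \ref{lem:near}, $\E[\sI_1^K]=\E[\sB_1^K]=w(\fm+o(1))$. Also $r\bar\eta=o(w)$.

\textit{Internal terms.} By \eqref{eq:mom}, $\E|\sI_1^K-\sI_1^{[1,L]}|=o_L(w)$. The variables $\zeta_j=r\sI_j^{[1,L]}$ are bounded by $C_L$, and they are non-zero with probability at most $rw$. Lemma \ref{lem:blocks}(i) gives $\var(\sum_{j\le m}\zeta_j)=O(nw)$ for fixed $L$. Since $r\lambda_n=nw\to\infty$, it follows that
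\begin{equation}\label{eq:lln}
\lambda_n^{-1}\sum_{j\le m}\sI_j^K\convp\fm .
\end{equation}

\textit{Boundary terms.} By Lemma \ref{lem:near}, $\E|\sum_{j\le m}(\sB_j^K-\kappa_j^L)|=o_L(\lambda_n)$.
\begin{itemize}
\item Let $\lambda_n\to\infty$. Lemma \ref{lem:blocks}(i) gives $\var(\sum_{j\le m}\kappa_j^L)=O(\lambda_n)$ for fixed $L$. Hence $\lambda_n^{-1}\sum_{j\le m}\sB_j^K\convp\fm$.
\item Let $\lambda_n\to\lambda\in(0,\infty)$. Apply Lemma \ref{lem:blocks}(iii) to $\zeta=\kappa^L$ with $\theta$ fixed. The error bound is $o(mw)=o(1)$. By Lemma \ref{lem:kappa}, $mz=\lambda\int(e^{\ii\theta x}-1)\Lambda(\dd x)+o_L(1)$. Hence $\sum_{j\le m}\sB_j^K\convd\mathrm{CP}(\lambda\Lambda)$.
\item Let $\lambda_n\to0$. The probability that some $\sB_j^K$, $j\le m$, is non-zero is at most $m\sum_{k\in K}kp(k)=O(\lambda_n)$.
\end{itemize}
Together with \eqref{eq:red} and \eqref{eq:lln}, this proves the three limits of $r_nD_n=\Delta_n/\lambda_n$.

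\textit{The statistics $\IC$ and $\BC$.} Let $r^{\gamma+2}w\to0$, so that $K=[1,r)$. Note that $\sI_j\ne0$ implies $A_j$, and $\sB_j\ne0$ implies $A_j\cap A_{j+1}$. By \eqref{eq:ICBC},
\begin{multline*}
\E\Big|\frac{\IC}r-\sum_{j\le m}\sI_j\Big|+\E\Big|\frac{\BC}r+\sum_{j\le m}\sB_j\Big|\\
\le Cm\,\E\big[|\sI_1|\ind{A_0\cup A_2}\big]+Cm\,\E\big[|\sB_1|\ind{A_0\cup A_3}\big]+O(w),
\end{multline*}
where $O(w)$ accounts for the indices $j=1$ and $j=m$.

We have $\pr(A_1\cap A_2)\le\sum_{k<2r}kp(k)=O(w)$. So the first expectation on the right is at most $o_L(w)+C_Lr^{-1}\pr(A_1\cap A_2)$, and hence it is $o(w)$. The second is at most
\[
Cr^\gamma\pr(A_1\cap A_3)\le Cr^{\gamma+1}(rw^2+\bar\eta)=o(w).
\]
The right side is therefore $o(\lambda_n)$. The last two claims now follow from the limits of $\sum_j\sI_j$ and $\sum_j\sB_j$ found above.
\end{proof}

\subsection{The corollaries}
\begin{proof}[Proof of Corollaries \ref{cor:gauss} and \ref{cor:iff}]
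Suppose that $\liminf\pi_n>0$. Then $1/b_n$ and $r^\gamma/b_n$ are bounded. Along a subsequence they converge to some $x,y\ge0$, and $r^{2\gamma}\pi_n/\lambda_n=r^{2\gamma+2}w$ converges to some $c\in[0,\infty]$. By \eqref{eq:cf}, $\Delta_n/b_n$ then converges to the law with characteristic function
\begin{equation}\label{eq:limit}
t\mapsto\exp\Big\{\frac1{1+c}\,\frac{\Psi_\Lambda(tx)}{x^2}+\frac c{1+c}\,\frac{\Psi_\Pi(ty)}{y^2}\Big\}.
\end{equation}
The two quotients are read as $-t^2\sigma^2/2$ if $x=0$ and as $-t^2\tau^2/2$ if $y=0$. This law is centred, with variance $(\sigma^2+c\tau^2)/(1+c)$. If $\pi_n\to\infty$, then $x=y=0$, which proves Corollary \ref{cor:gauss}.

For Corollary \ref{cor:iff}, note that $\fm\ne0$ implies $\sigma>0$, so the law \eqref{eq:limit} is non-degenerate. Both equivalences may be checked along subsequences on which $\lambda_n$, $\pi_n$ and $r^{2\gamma+2}w$ converge in $[0,\infty]$.

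If $\pi_n\to0$, then (i) follows from Theorem \ref{thm:first} and (ii) from Theorem \ref{thm:small}. Now let $\lim\pi_n>0$. By \eqref{eq:limit}, $\Delta_n/\lambda_n\convp0$ holds if and only if
\[
b_n^2/\lambda_n^2=\lambda_n^{-1}+r^{2\gamma+3}/n\to0 .
\]
This is (i). In (ii), the case $c=0$ is covered by Theorem \ref{thm:small}. Let $c>0$. If $\Delta_n/\sqrt{\lambda_n}\convd N(0,\sigma^2)$, then the limit of $\Delta_n/b_n$ has variance $\sigma^2/(1+c)$. This contradicts \eqref{eq:limit}, because $\tau>0$.
\end{proof}

\end{document}
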